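\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{counter}[lemma]{Counter-example}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\fG}{\mathfrak G}\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\nat}{\mathbf N}\newcommand{\kk}{\mathbf k}
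\newcommand{\zero}{\mathbf 0}\newcommand{\one}{\mathbf 1}
\newcommand{\Fin}{\underline{\mathrm{Fin}}}
\newcommand{\Fk}{\Fin_{\kk}}
\newcommand{\fin}[1]{\mathfrak F(#1)}
\newcommand{\web}[1]{\lvert#1\rvert}
\newcommand{\oc}{\mathord{!}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\With}{\mathop{\mbox{\large\&}}\nolimits}
\newcommand{\limpl}{\multimap}
\newcommand{\retr}{\mathrel{\lhd}}
\newcommand{\tr}[1]{{}^{t}\!#1}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\st}{;\ }
\newcommand{\node}{\mathsf{node}}
\newcommand{\iter}{\mathsf{iter}}

\title{Recursive types in finiteness spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite systems of recursive type equations of linear logic
can be solved in finiteness spaces, with no restriction on variance. Once empty
subformulas are discarded, a solution exists if and only if no closed chain of
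dependencies is negative and passes under an exponential. The criterion is the
same for relations and for coefficients in any field. We also construct initial
algebras and final coalgebras over any field, and give a quantitative
interpretation of lazy trees of arbitrary arity, together with their iterator.
\end{abstract}

\section{Introduction}

The finiteness spaces of \citet{ehrhard} form a model of linear logic in which
every cut involves only finitely many intermediate points. For this reason,
relations can be replaced with matrices over an arbitrary field, and programs
become power series. The price is the loss of general recursion: fixpoint
combinators are not finitary, and morphisms are not closed under directed
unions. The usual theory of recursive domain equations is thus unavailable.

\citet{tv} showed that some recursive types exist nonetheless. They construct
least fixpoints of covariant functors which satisfy a continuity condition, and
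their main theorem interprets lazy algebraic datatypes, with a finitary
iterator, in the relational version of the model. They leave open the case of
the linear arrow, and the extension to coefficients.

Our main result, Theorem~\ref{thm:main}, settles the existence problem for all
finite systems of equations
\[X_i\cong F_i(X_1,\dots,X_n)\qquad(1\le i\le n),\]
where the $F_i$ are built from arbitrary finiteness spaces with all the
connectives of linear logic, including negation and infinitary additives. After
erasing empty subformulas, draw an edge from $i$ to $j$ for each occurrence of
$X_j$ in $F_i$. Then \emph{the system has a solution if and only if no closed
walk uses both an odd number of negative occurrences and an occurrence under an
exponential}. One can moreover prescribe which of the $X_i$ are nonzero. In
particular, every exponential-free system is solvable, and there is a
finiteness space $\cD$ with infinite web such that $\cD\cong\cD\limpl\cD$.

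The difficult case is that of negative equations without exponentials. These
need not have a least solution, and their right-hand sides are not monotonic.
We regard a finiteness structure as a way of assigning truth values to infinite
sets: true for finitary sets, false for those which are finitary in the dual.
On sufficiently sparse sets, each exponential-free connective acts as a Boolean
function of finitely many arguments. A diagonal extraction then turns the
equations into an acyclic system of Boolean constraints, which compactness
solves.

For covariant equations one expects more than existence. We construct initial
algebras and final coalgebras over any field, functorially in the parameters,
assuming continuity on webs only (Theorem~\ref{thm:initial}). We then extend the
theorem of Tasson and Vaux on trees to coefficients in any field
(Theorem~\ref{thm:trees}). For infinite arities, their statement needs a
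correction: bounded height must be replaced with well-foundedness.

\subsubsection*{Related and future work.}
Covariant fixpoints are by now well understood. \citet{ej19,ej21} interpret
linear logic with least and greatest fixpoints by applying Tarski's theorem to
totality structures on a fixed web. In the first of these papers they point out
that the method applies to relational finiteness spaces, and raise the question
of its interaction with the passage to vector spaces over a field. \citet{fgj}
prove general lifting theorems for initial algebras and final coalgebras, and
indicate that these can be applied to finiteness spaces. We therefore claim no
novelty for the relational case of Theorem~\ref{thm:initial}, and our proof uses
their prefixpoint argument. What it adds is a construction of the underlying
matrix over a field, where arbitrary matrices do not form a category. Fiore,
Galal and Jafarrahmani also treat mixed variance, by lifting bifree algebras
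under domain-theoretic hypotheses. Theorem~\ref{thm:main} shows that no general
existence result of this kind holds for finiteness spaces. We know of no
earlier classification of the equations which are solvable there.

Our criterion has syntactic ancestors. \citet{mendler} showed that positivity
is the condition under which recursive type constraints preserve strong
normalization in the $\lambda$-calculus. \citet{girard} observed that no such
condition is needed without exponentials, much as unrestricted comprehension is
consistent without contraction \citep{grishin}. The necessity of our criterion
comes from the diagonal argument of \citet{lawvere}, together with the absence
of fixpoint combinators noted by \citet{ehrhard}. For sufficiency, we borrow the
idea of a maximal partial valuation from \citet{kripke}. We also use the known
fact that acyclic Boolean definitions with finitely many arguments are never
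paradoxical; see \citet{rrm}.

Two limitations remain. Our solutions of negative equations rely on the axiom
of choice, and we give no explicit description of them in general. Also, the
classification allows closed inductive and coinductive types as constants, but
does not cover unknowns which occur inside such types.

\subsubsection*{Outline of the paper and main results.}
Section~\ref{sec:fin} recalls the model. Section~\ref{sec:flat} proves the
lifting lemma, which solves exponential-free equations, and
Section~\ref{sec:main} derives the classification. Initial algebras and final
coalgebras are the subject of Section~\ref{sec:initial}, and trees that of
Section~\ref{sec:trees}.

\section{Finiteness spaces and matrices}\label{sec:fin}

\subsection{Notations}

We follow \citet{tv}; in particular, webs are arbitrary sets. Families are
written $\vec A$, and operations on them are componentwise. We write
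$a\subseteq^*b$ when $a\setminus b$ is finite, and $a=^*b$ when also
$b\subseteq^*a$. For a relation $f$, we write $f\cdot a$ for the direct image of
$a$, and $\tr f$ for the transpose. The set of finite multisets over $a$ is
$a^!$.

If $\fA$ is a set of subsets of $A$, then $\fA^\bot$ consists of the subsets of
$A$ which have finite intersection with every member of $\fA$. Sets of the form
$\fA^\bot$ are the \emph{finiteness structures} on $A$. They contain the finite
sets, are closed under subsets and finite unions, and are equal to their
biduals. Under inclusion they form a complete lattice, whose meets are
intersections. A \emph{finiteness space} $\cA$ is a set $\web\cA$, its
\emph{web}, with a finiteness structure $\fin\cA$, whose members are called
\emph{finitary}. The spaces $\zero$ and $\one$ have an empty and a singleton web.
The connectives are as follows:
\begin{itemize}
\item $\cA^\bot=(\web\cA,\fin\cA^\bot)$;
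\item $\cA\otimes\cB$ has web $\web\cA\times\web\cB$, and a set is finitary when
both its projections are;
\item $\bigoplus_j\cA_j$ has web the disjoint union $\sum_j\web{\cA_j}$, and a
set is finitary when it meets finitely many summands, each in a finitary set;
\item $\oc\cA$ has web $\web\cA^!$, and a set is finitary when it is contained
in $a^!$ for some $a\in\fin\cA$.
\end{itemize}
The others are derived by duality. Thus
$\With_j\cA_j=(\bigoplus_j\cA_j^\bot)^\bot$, in which a set is finitary when all
its components are, $\cA\limpl\cB=(\cA\otimes\cB^\bot)^\bot$, and
$\cA\Rightarrow\cB=\oc\cA\limpl\cB$. We set $\cA^+=\cA$ and $\cA^-=\cA^\bot$.

\begin{lemma}[{\citealp{ehrhard}; see \citealp[Lemma 3.8]{tv}}]\label{lem:rel}
For $f\subseteq\web\cA\times\web\cB$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f\in\fin{\cA\limpl\cB}$;
\item $f\cdot a\in\fin\cB$ for all $a\in\fin\cA$, and
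$\tr f\cdot\{\beta\}\in\fin{\cA^\bot}$ for all $\beta\in\web\cB$;
\item $\tr f\cdot b'\in\fin{\cA^\bot}$ for all $b'\in\fin{\cB^\bot}$, and
$f\cdot\{\alpha\}\in\fin\cB$ for all $\alpha\in\web\cA$.
\end{enumerate}
\end{lemma}

\subsection{The category of finitary matrices}

Throughout, $\kk$ is either the Boolean semiring or a field. A morphism from
$\cA$ to $\cB$ in $\Fk$ is a matrix $f\in\kk^{\web\cA\times\web\cB}$ whose support
lies in $\fin{\cA\limpl\cB}$. Its rows are indexed by $\web\cA$. Composition is
given by the finite sums
$(g\circ f)_{\alpha,\gamma}=\sum_\beta f_{\alpha,\beta}\,g_{\beta,\gamma}$. In the
Boolean case this is the category $\Fin$ of finitary relations.

By \citet{ehrhard}, $\Fk$ is a model of classical linear logic. Negation acts on
matrices by transposition, $\otimes$ by the Kronecker product, $\bigoplus$ by
block diagonal sums, and
\[(\oc f)_{m,[\beta_1,\dots,\beta_r]}=
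\sum_{(\alpha_1,\dots,\alpha_r)\,:\,[\alpha_1,\dots,\alpha_r]=m}
f_{\alpha_1,\beta_1}\cdots f_{\alpha_r,\beta_r}.\]
Products are given by $\With$ and coproducts by $\bigoplus$. The co-Kleisli
category $\Fk^!$ is cartesian closed, with exponentials $\cA\Rightarrow\cB$. Its
morphisms are formal power series, composed by substitution, and we describe
them by $\lambda$-terms.

Write $\cA\retr\cB$ if $\cA$ is a retract of $\cB$ in $\Fk$. This is a preorder.
By functoriality, $\cA\retr\cB$ implies $\cA^\bot\retr\cB^\bot$ and
$\oc\cA\retr\oc\cB$.

\begin{lemma}\label{lem:retract}
We have $\cA\retr\oc\cA$ and $\cA_i\retr\bigoplus_j\cA_j$. If $\cB\ne\zero$, then
$\cA\retr\cA\otimes\cB\cong\cB\otimes\cA$.
\end{lemma}
\begin{proof}
The injections $\alpha\mapsto[\alpha]$, $\alpha\mapsto(i,\alpha)$ and
$\alpha\mapsto(\alpha,\beta)$, for a fixed $\beta\in\web\cB$, preserve and reflect
finitary sets. By Lemma~\ref{lem:rel}(b), the $0/1$ matrix of such an injection
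and its transpose are morphisms. The second is a left inverse of the first.
\end{proof}

\section{On equations without exponentials}\label{sec:flat}

\subsection{Flat systems}

We first consider equations with one connective each, for which a solution in
sets is already given. There may be infinitely many of them.

\begin{definition}
A \emph{flat system} consists of a set $V$ of \emph{sorts}, pairwise disjoint
sets $(W_v)_{v\in V}$ and, for each $v$, an expression $E_v$ of one of the forms
\[\cP,\qquad X_u^\bot,\qquad X_{u_1}\otimes X_{u_2},\qquad
\textstyle\bigoplus_{j\in J}X_{u_j},\]
with a bijection $\theta_v$ from $W_v$ onto, respectively, $\web\cP$, $W_u$,
$W_{u_1}\times W_{u_2}$ or $\sum_jW_{u_j}$. Here $\cP$ is a finiteness space and
the $u$'s are sorts. A \emph{lifting} is a family of finiteness spaces $\cX_v$
with webs $W_v$, such that each $\theta_v:\cX_v\to E_v(\vec\cX)$ preserves and
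reflects finitary sets.
\end{definition}

We define two partial functions $c_1,c_2$ on $\bigcup_vW_v$. Let $w\in W_v$. If
$E_v$ is a negation, then $\theta_v(w)=c_1(w)$. If it is a tensor, then
$\theta_v(w)=(c_1(w),c_2(w))$. If it is a sum, then $\theta_v(w)=(j,c_1(w))$, and
we call $j$ the \emph{index} of $w$. In the remaining cases $c_d(w)$ is
undefined. For words $p\in\{1,2\}^*$, let $c_\varepsilon$ be the identity and
$c_{pd}=c_d\circ c_p$. A point $w$ is \emph{cyclic} if $c_p(w)=w$ for some
nonempty word $p$.

Cyclic points can obstruct liftings, and liftings need not be canonical.

\begin{counter}
The equation $X\cong X^\bot$, with the identity bijection on $\nat$, has no
lifting. Indeed, $\fA=\fA^\bot$ would force all members of $\fA$ to be finite,
and then $\nat\in\fA^\bot$.

Next, solve $X\cong\one\oplus X^\bot$ on $\nat$ by sending $0$ to the point of
$\one$ and $n+1$ to $n$. The sets with finitely many odd elements form a
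lifting, and so do the sets with finitely many even elements. The only structure
below both consists of the finite sets, and it is not a lifting.
\end{counter}

\subsection{Truth values of infinite sets}

An infinite subset of $\web\cA$ has \emph{value} $1$ in $\cA$ if it belongs to
$\fin\cA$, and value $0$ if it belongs to $\fin{\cA^\bot}$. It cannot have both
values, and may have neither. If $a$ has a value, every infinite
$b\subseteq^*a$ in $\web\cA$ has the same value.

Fix a flat system. A \emph{block} of sort $v$ is a countably infinite subset of
$W_v$. We now say when such a block $a$ is \emph{homogeneous}. In that case we
also define its set of \emph{directions} $D_a\subseteq\{1,2\}$ and its
\emph{rule} $\rho_a:\{0,1\}^{D_a}\to\{0,1\}$.
\begin{itemize}
\item If $E_v=\cP$, we require that $\theta_v(a)$ has a value in $\cP$. There is
no direction, and the rule is this value.
\item If $E_v$ is a negation, we require nothing. The only direction is $1$, and
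the rule is Boolean negation.
\item If $E_v$ is a tensor, we require that each of $c_1$ and $c_2$ is constant
or injective on $a$. The directions are the $d$ such that $c_d$ is injective on
$a$, and the rule is conjunction.
\item If $E_v$ is a sum, we require that the index is constant or injective on
$a$. In the first case the only direction is $1$ and the rule is the identity.
In the second there is no direction and the rule is $0$.
\end{itemize}
For each $d\in D_a$, the map $c_d$ is injective on $a$ and $c_d(a)$ is a block.

\begin{lemma}\label{lem:rule}
\begin{enumerate}[(a)]
\item Every block contains a homogeneous block. A sub-block of a homogeneous
block is homogeneous, with the same directions and rule.
\item Let $\vec\cX$ be finiteness spaces with webs $\vec W$, and let $a$ be a
homogeneous block of sort $v$. If $c_d(a)$ has value $x_d$ for each $d\in D_a$,
then $\theta_v(a)$ has value $\rho_a(\vec x)$ in $E_v(\vec\cX)$.
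\end{enumerate}
\end{lemma}
\begin{proof}
A function on an infinite set is constant or injective on some infinite subset.
An infinite set which does not have value $0$ meets a finitary set infinitely
often, so it has a subset of value $1$. This proves the first claim of (a), and
the second is clear.

In (b), constants and negations are immediate. For a tensor, if all $x_d$ are
$1$, then each projection of $\theta_v(a)$ is a singleton or has value $1$, so
$\theta_v(a)$ is finitary. Suppose $x_d=0$, and let $b$ be finitary in the
tensor. The $d$-th projection maps $\theta_v(a)\cap b$ injectively into the
intersection of $c_d(a)$ with a finitary set. So $\theta_v(a)\cap b$ is finite.
For a sum with constant index, $\theta_v(a)$ is a copy of $c_1(a)$ in one
summand. If the index is injective, $\theta_v(a)$ has at most one point in each
summand, so it has finite intersection with every finitary set.
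\end{proof}

\begin{definition}
A \emph{labelling} is a partial function $\lambda$ from blocks to $\{0,1\}$ such
that, for every labelled block $a$:
\begin{itemize}
\item[(L1)] every block $b\subseteq^*a$ is labelled, and $\lambda(b)=\lambda(a)$;
\item[(L2)] $a$ has a cofinite homogeneous subset $a'$ such that the blocks
$c_d(a')$, for $d\in D_{a'}$, are labelled, and
$\lambda(a)=\rho_{a'}\bigl((\lambda(c_d(a')))_{d\in D_{a'}}\bigr)$.
\end{itemize}
\end{definition}

\subsection{The lifting lemma}

\begin{lemma}\label{lem:extend}
Assume there are finitely many cyclic points. Let $\lambda$ be a labelling, and
let $a$ be a block with no labelled sub-block. Then $\lambda$ extends to a
labelling which labels a sub-block of $a$.
\end{lemma}
\begin{proof}
\emph{Extraction.} Say that a word $p$ is \emph{active} on an infinite set
$s\subseteq a$ if $c_p$ is defined and injective on $s$, and $c_p(s)$ is a block.
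For words $p$ and $q$, consider the following properties of $s$.
\begin{description}
\item[$(H_p)$] Either $p$ is active on no infinite subset of $s$; or $p$ is
active on $s$, and $c_p(s)$ is a homogeneous block which is labelled or has no
labelled sub-block.
\item[$(H_{p,q})$] Either $p$ and $q$ are simultaneously active on no infinite
subset of $s$; or both are active on $s$, and we have $c_p=c_q$ on $s$ or
$c_p(s)\cap c_q(s)=\emptyset$.
\end{description}
Each property passes to infinite subsets. Each also holds for some infinite
subset of any given infinite $s\subseteq a$. For $(H_p)$ this follows from
Lemma~\ref{lem:rule}(a). For $(H_{p,q})$, we may assume both words are active on
$s$. If $c_p$ and $c_q$ agree at infinitely many points, keep those. Otherwise
remove those points and choose elements one at a time. By injectivity, a chosen
$w$ excludes at most two elements $w'$, namely those with $c_p(w')=c_q(w)$ or
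$c_q(w')=c_p(w)$. So the choice never stops.

There are countably many properties. Take a decreasing sequence of infinite
subsets of $a$ whose $n$-th term has the $n$-th property, and form $s$ by picking
a new point in each term. Then each property holds for a cofinite subset of $s$.

\emph{An acyclic graph.} Let $P$ be the set of words which are active on a
cofinite subset of $s$. It contains $\varepsilon$. For $p\in P$, fix a cofinite
$s_p\subseteq s$ satisfying $(H_p)$. The second alternative must hold, so
$a_p=c_p(s_p)$ is a homogeneous block. Write $D_p$ and $\rho_p$ for its directions
and rule. If $d\in D_p$, then $pd$ is active on $s_p$, and hence
\begin{equation}\label{eq:child}
pd\in P\qquad\text{and}\qquad c_d(a_p)=^*a_{pd}.
\end{equation}
For $p,q\in P$, write $p\sim q$ if $c_p=c_q$ on a cofinite subset of $s$. If
$p\not\sim q$, then $a_p\cap a_q$ is finite, by $(H_{p,q})$. If $p\sim q$, then
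$a_p=^*a_q$. In that case $D_p=D_q$ and $\rho_p=\rho_q$ by
Lemma~\ref{lem:rule}(a), and $pd\sim qd$ for all $d\in D_p$.

We thus obtain a directed graph on $P/{\sim}$, with edges $[p]\to[pd]$ for
$d\in D_p$. This graph is acyclic. Indeed, a cycle would give $p\sim pr$ for a
nonempty word $r$. Then $c_r$ would fix all but finitely many points of $a_p$,
and there would be infinitely many cyclic points.

\emph{Boolean constraints.} Call $[p]$ \emph{old} if $a_p$ is labelled, and
\emph{new} otherwise. By (L1), this does not depend on the representative. We
look for $\ell:P/{\sim}\to\{0,1\}$ such that
\[\ell[p]=\lambda(a_p)\ \text{ for old }[p],\qquad
\ell[p]=\rho_p\bigl((\ell[pd])_{d\in D_p}\bigr)\ \text{ for new }[p].\]
There is one constraint for each class, and it involves finitely many unknowns.
Any finite set of constraints can be satisfied: give arbitrary values to the
classes whose constraint is not in the set, then compute the others in an order
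provided by acyclicity. By compactness of $\{0,1\}^{P/\sim}$, some $\ell$
satisfies all the constraints.

\emph{The extension.} Extend $\lambda$ by giving the label $\ell[p]$ to each block
$b\subseteq^*a_p$, for each new $[p]$. Such a block had no label, since by
$(H_p)$ its sub-block $b\cap a_p$ had none. It also determines $[p]$, since
inequivalent words give blocks with finite intersection. So the extension is
well defined, and it satisfies (L1). For every $q\in P$, old or new, each block
$b\subseteq^*a_q$ now has label $\ell[q]$.

To check (L2) for a newly labelled $b\subseteq^*a_p$, take $b'=b\cap a_p$. This
block is cofinite in $b$ and homogeneous, with directions $D_p$ and rule $\rho_p$.
By \eqref{eq:child}, $c_d(b')$ has label $\ell[pd]$ for $d\in D_p$. So (L2) is the
constraint on $\ell[p]$. Finally, the sub-block $a_\varepsilon$ of $a$ is now
labelled.
\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
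A flat system with finitely many cyclic points has a lifting.
\end{lemma}
\begin{proof}
The empty function is a labelling, and so is the union of a chain of labellings.
Let $\lambda$ be a maximal one. By Lemma~\ref{lem:extend}, every infinite subset
of $W_v$ contains a labelled block. Set
\[\fA_v=\{a\subseteq W_v\st\lambda(a)=0\}^\bot,\qquad\cX_v=(W_v,\fA_v).\]
By (L1), blocks with different labels have finite intersection. So each labelled
block $a$ of sort $v$ has value $\lambda(a)$ in $\cX_v$.

Let $\fB_v$ be the structure on $W_v$ obtained by pulling back that of
$E_v(\vec\cX)$ along $\theta_v$. By (L2) and Lemma~\ref{lem:rule}(b), each
labelled block $a$ of sort $v$ also has value $\lambda(a)$ for $\fB_v$. If some
$b\in\fA_v$ and $b'\in\fB_v^\bot$ had infinite intersection, a labelled block
inside $b\cap b'$ would have both labels. Hence
$\fA_v\subseteq\fB_v^{\bot\bot}=\fB_v$. The reverse inclusion is symmetric.
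\end{proof}

\section{The solvable equations of linear logic}\label{sec:main}

\subsection{Systems and their graphs}

\emph{Formulas} in the variables $X_1,\dots,X_n$ are generated inductively by
\[F::=X_j\mid\cP\mid F^\bot\mid F\otimes F\mid
\textstyle\bigoplus_{l\in L}F_l\mid\oc F,\]
where $\cP$ is any finiteness space and $L$ is any set. The other connectives
are abbreviations. Fix a \emph{system} $\vec F=(F_1,\dots,F_n)$ of formulas. A
\emph{solution in $\Fk$} is a family $\vec\cX$ with $\cX_i\cong F_i(\vec\cX)$ for
all $i$. These isomorphisms are arbitrary invertible matrices of $\Fk$, and need
not come from bijections. The \emph{support} of $\vec\cX$ is
$\{i\st\web{\cX_i}\ne\emptyset\}$.

Whether $F(\vec\cX)$ has a nonempty web depends only on the support $N$ of
$\vec\cX$. When it does, we call $F$ \emph{$N$-inhabited}. Explicitly, $X_j$ is
inhabited if $j\in N$, a constant if it is not $\zero$, a negation if its argument
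is, a tensor if both factors are, a sum if some summand is, and $\oc F$ always
is. The support of a solution is \emph{admissible}, meaning that
\[N=\{i\st F_i\text{ is $N$-inhabited}\}.\]
The right-hand side is monotonic in $N$, so there is a least admissible set.

\begin{definition}
Let $N$ be admissible. An occurrence of $X_j$ in $F_i$ is \emph{live} if all the
subformulas which contain it, including itself and $F_i$, are $N$-inhabited. The
graph $G_N$ has vertex set $N$, and one edge $i\to j$ for each live occurrence of
$X_j$ in $F_i$. This edge is \emph{negative} if the occurrence lies under an odd
number of negations, and positive otherwise. It is \emph{exponential} if the
occurrence lies under some $\oc$. The sign of a walk is the product of the signs
of its edges; walks may repeat edges. A closed walk is \emph{vicious} if it is
negative and uses an exponential edge.
\end{definition}

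\subsection{The obstruction}

\begin{lemma}\label{lem:russell}
No finiteness space $\cX$ satisfies $(\oc\cX)^\bot\retr\cX$.
\end{lemma}
\begin{proof}
Since $(\oc\cX)^\bot\cong\cX\Rightarrow\one$, we would have morphisms
$s:(\cX\Rightarrow\one)\to\cX$ and $r:\cX\to(\cX\Rightarrow\one)$ in $\Fk^!$, with
$r\circ s$ the identity. The polynomial $1+yz$ is a morphism
$\one\with\one\to\one$ in $\Fk^!$. With a free variable $y:\one$, set
\[\delta=\lambda x.\,1+y\cdot(r\,x\,x),\qquad p=\delta\,(s\,\delta).\]
Then $p=1+y\cdot p$, so all the coefficients of the series $p(y)$ are equal to
$1$. But every subset of $\web{\oc\one}$ is finitary, so a morphism
$\oc\one\to\one$ has finite support. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\vec F$ has a solution in $\Fk$ with support $N$, then $G_N$ has no vicious
closed walk.
\end{lemma}
\begin{proof}
Let $\vec\cX$ be the solution. Suppose that a subformula $G$ occurs in $H$ with
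sign $\sigma$, and that all subformulas on the way are $N$-inhabited. Then
$G(\vec\cX)^\sigma\retr H(\vec\cX)$, by Lemma~\ref{lem:retract} and induction on
the depth of the occurrence. So an edge $i\to j$ of sign $\sigma$ gives
$\cX_j^\sigma\retr\cX_i$, and the same follows for walks.

Consider a vicious closed walk, starting with an exponential edge $i\to j$, and
put $\cX=\cX_i$. The whole walk gives $\cX^\bot\retr\cX$, and by duality
$\cX\retr\cX^\bot$. Its part from $j$ back to $i$ shows that $\cX$ or $\cX^\bot$
is a retract of $\cX_j$. It follows that $\cX$ is a retract of both $\cX_j$ and
$\cX_j^\bot$.

The occurrence which defines the first edge lies in a subformula $\oc G$ of
$F_i$. One of $\cX_j$ and $\cX_j^\bot$ is a retract of $G(\vec\cX)$, so
$\cX\retr G(\vec\cX)$. Moreover $(\oc G(\vec\cX))^\bot$ is a retract of $\cX$ or of
$\cX^\bot$, and hence of $\cX$. We obtain
$(\oc\cX)^\bot\retr(\oc G(\vec\cX))^\bot\retr\cX$, against
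Lemma~\ref{lem:russell}.
\end{proof}

\subsection{From solutions in sets to solutions in finiteness spaces}

The web of $F(\vec\cX)$ depends only on the webs $\vec W$ of $\vec\cX$, and we
write it $\web F\vec W$. Each of its elements is built from finitely many points
of $\sum_jW_j$, placed at occurrences of variables. We call these its
\emph{constituents}. In particular, $\web F$ preserves inclusions and increasing
unions.

A \emph{solution in sets} is a family $\vec W$ with bijections
$\theta_i:W_i\to\web{F_i}\vec W$. Draw an arrow from each $w\in W_i$ to each
constituent of $\theta_i(w)$. The solution is \emph{almost acyclic} if only
finitely many points lie on cycles of arrows. It \emph{lifts} if there are spaces
$\vec\cX$ with webs $\vec W$ such that each $\theta_i:\cX_i\to F_i(\vec\cX)$
preserves and reflects finitary sets. Then $\vec\cX$ is a solution in $\Fk$ for
every $\kk$.

\begin{lemma}\label{lem:sets}
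Let $\vec U$ be finite sets with admissible support $N$, and let
$e_i:U_i\to\web{F_i}\vec U$ be injections. There is an almost acyclic solution in
sets $\vec W\supseteq\vec U$ with support $N$. In particular, every admissible set
is the support of an almost acyclic solution in sets.
\end{lemma}
\begin{proof}
Start from $\vec U^0=\vec U$ and $\vec e$. Given injections
$U^m_i\to\web{F_i}\vec U^m$, add to $U^m_i$ one new point for each element outside
the image. This extends them to bijections $U_i^{m+1}\to\web{F_i}\vec U^m$, which
are injections into $\web{F_i}\vec U^{m+1}$. The support remains $N$, and the
union over all $m$ is a solution in sets. Arrows lead from $\vec U^{m+1}$ into
$\vec U^m$, and from $\vec U^0$ into itself. So all cycles lie in $\vec U^0$. For
the last claim, take $U_i$ to be a singleton for $i\in N$ and empty otherwise.
\end{proof}

\begin{lemma}\label{lem:sufficient}
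If $G_N$ has no vicious closed walk, then every almost acyclic solution in sets
with support $N$ lifts.
\end{lemma}
\begin{proof}
Put $\cX_i=\zero$ for $i\notin N$. Replace with $\zero$ each maximal subformula
which is not $N$-inhabited. This does not change $F_i(\vec\cX)$ when $\vec\cX$ has
support $N$, and only live occurrences remain. We treat the strongly connected
components of $G_N$ one at a time, each after all the others it can reach. When
we come to a component $K$, the variables outside $K$ which occur in its
equations have received values, and we regard them as constants.

Suppose first that all closed walks in $K$ are positive. Fix a vertex $i_0\in K$.
All walks from $i_0$ to a given $i\in K$ have the same sign $\sigma_i$, as one sees
by appending a walk back to $i_0$. An edge $i\to j$ in $K$ then has sign
$\sigma_i\sigma_j$. Order the finiteness structures on $W_i$ by inclusion if
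$\sigma_i=+$, and by reverse inclusion otherwise. On fixed webs, $\otimes$,
$\bigoplus$ and $\oc$ preserve inclusion of structures, while negation reverses
it. So evaluating the $F_i$ and pulling back along the $\theta_i$ is a monotonic
map on the product of these complete lattices. Tarski's theorem gives a
fixpoint, as required.

Suppose now that $K$ has a negative closed walk $C$. Then no edge inside $K$ is
exponential. Otherwise there would be a closed walk $C'$ through such an edge,
with the same base point as $C$, and one of $C'$ and $CC'$ would be vicious. So
once we replace each maximal subformula without variables of $K$ by its value,
the $F_i$ for $i\in K$ contain no exponential.

We form a flat system whose sorts are the positions in these formulas. The set
$W_v$ is a copy of the web of the subformula at $v$. At a constant or a
connective, $E_v$ is that constant, or that connective applied to the positions
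just below, and $\theta_v$ is the identity. At an occurrence of $X_j$, we take for
$E_v$ the unary sum of $X_{r_j}$, where $r_j$ is the root of $F_j$, and $\theta_v$
is given by $\theta_j$.

Formulas are well-founded, so a cycle of points in this flat system passes
through an occurrence of a variable. Its points at such occurrences are copies
of points $w\in W_j$ which lie on cycles of arrows, and there are finitely many
such $w$. Every point of the cycle is reached from one of these $\theta_j(w)$ by
descending inside $F_j$. By induction on $F_j$, such descents from a given point
reach finitely many points. Hence there are finitely many cyclic points, and
Lemma~\ref{lem:lift} gives a lifting.

For $i\in K$, define $\cX_i$ by pulling back the structure at $r_i$ along
$\theta_i$. The space at each occurrence of $X_j$ is then $\cX_j$. By induction on
subformulas, the space at $r_i$ is $F_i(\vec\cX)$, which proves the claim for $K$.
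\end{proof}

These lemmas combine into the classification.

\begin{theorem}\label{thm:main}
Let $\vec F$ be a finite system, $N$ an admissible set, and $\kk$ the Boolean
semiring or any field. The following are equivalent:
\begin{enumerate}[(a)]
\item $\vec F$ has a solution in $\Fk$ with support $N$;
\item $G_N$ has no vicious closed walk;
\item every almost acyclic solution in sets with support $N$ lifts.
\end{enumerate}
In particular, $\vec F$ has a solution in $\Fk$ if and only if (b) holds for the
least admissible set. This does not depend on $\kk$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:necessary} shows that (a) implies (b), Lemma~\ref{lem:sufficient}
that (b) implies (c), and Lemma~\ref{lem:sets} that (c) implies (a). The last
claim follows because $G_N$ grows with $N$.
\end{proof}

\begin{example}
For one equation, (b) says that all live occurrences are positive, or that none
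lies under an exponential. Thus $X\cong\one\oplus(X\limpl X)$ and
$X\cong(X\Rightarrow\one)\Rightarrow\one$ are solvable. The equation
$X\cong X\Rightarrow X$ has only the solution $\zero$. The equation
$X\cong X^\bot\oplus\oc X$ has no solution, although neither occurrence is both
negative and exponential.
\end{example}

\begin{corollary}
There is a finiteness space $\cD$ with countably infinite web such that
$\cD\cong\cD\limpl\cD$ in $\Fk$, for every $\kk$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:sets} to $U=\{0,1\}$ and the diagonal $U\to U\times U$. The
resulting web $W$ is a countable union of finite sets. It is infinite, since it
has two distinct points and $W\cong W\times W$. It lifts by
Theorem~\ref{thm:main}.
\end{proof}

\section{Initial algebras and final coalgebras}\label{sec:initial}

\subsection{Continuity on webs}

Write $\cA\sqsubseteq\cB$ if $\web\cA\subseteq\web\cB$ and
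$\fin\cA\subseteq\fin\cB$. Suprema for this order are obtained by taking the union
of the webs and the bidual of the union of the structures.
\citet[Section~4.3]{tv} ask whether every type blind transport functor with a
continuous web preserves directed suprema. The exponential is such a functor,
and it does not, contrary to their Example~4.14.

\begin{counter}\label{cex:bang}
For each $t\subseteq\nat$ of density zero, let $\cA_t$ have web $t$, with all
subsets finitary. This family is directed. Every infinite set has an infinite
subset of density zero, so $\nat$ is finitary in $\bigsqcup_t\cA_t$. Hence the
infinite set $M=\{[0,1,\dots,n]\st n\in\nat\}$ is finitary in
$\oc\bigsqcup_t\cA_t$. But each $M\cap t^!$ is finite, because $t\ne\nat$. So $M$
has value $0$ in $\bigsqcup_t\oc\cA_t$.
\end{counter}

We therefore impose no continuity on finiteness structures.

\begin{definition}
A functor $\cT:\Fk^I\to\Fk$ is \emph{web-continuous} if we are given a set
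$T\vec A$ for each family of sets $\vec A$, and a matrix
$T\vec f\in\kk^{T\vec A\times T\vec B}$ for each family of arbitrary matrices
$f_i\in\kk^{A_i\times B_i}$, such that:
\begin{description}
\item[(W1)] the web of $\cT\vec\cA$ is $T(\web{\cA_i})_{i\in I}$, and
$\cT\vec f=T\vec f$ for morphisms $\vec f$;
\item[(W2)] $T$ is monotonic on sets, and restricting $\vec f$ to subsets
$\vec A'\times\vec B'$ restricts $T\vec f$ to $T\vec A'\times T\vec B'$;
\item[(W3)] each element of $T\vec A$ lies in $T\vec A'$ for some family of finite
subsets $A'_i\subseteq A_i$.
\end{description}
\end{definition}

In the Boolean case, this covers the functors whose web is type blind and
continuous in the sense of \citet{tv}: (W2) follows from their Lemma~2.3, and
(W3) from continuity on sets. For any $\kk$, the formulas of
Section~\ref{sec:fin} show that constants, projections, $\otimes$ and $\oc$ are
web-continuous. The class is closed under arbitrary sums, and under substitution
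into a functor with finitely many arguments. It is also closed under the duality
given by $\cT^*\vec\cA=(\cT\vec\cA^\bot)^\bot$, where $T^*$ transposes its
arguments and its result.

\subsection{Construction of the fixpoints}

Let $\cT$ be unary and web-continuous. Put $W_n=T^n\emptyset$ and
$W=\bigcup_nW_n$. By (W2) and (W3), the $W_n$ increase and $TW=W$. For a
finiteness structure $\fA$ on $W$, let $\Phi(\fA)=\fin{\cT(W,\fA)}$. If
$\fA\subseteq\fB$, the identity matrix is a morphism $(W,\fA)\to(W,\fB)$. Its
image under $\cT$ is again the identity matrix, by (W1). So $\Phi$ is monotonic.
Let $\mu\cT$ and $\nu\cT$ be the spaces on $W$ given by its least and greatest
fixpoints.

\begin{lemma}\label{lem:initial}
With the identity as structure map, $\mu\cT$ is an initial $\cT$-algebra and
$\nu\cT$ is a final $\cT$-coalgebra in $\Fk$.
\end{lemma}
\begin{proof}
Let $g:\cT\cB\to\cB$. Define morphisms $h_n:\cT^n\zero\to\cB$ by $h_0=0$ and
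$h_{n+1}=g\circ\cT h_n$. By (W2), the rows of a matrix $Tf$ indexed by $W_{n+1}$
depend only on the rows of $f$ indexed by $W_n$. By induction, $h_{n+1}$ extends
$h_n$. For the same reason, any algebra morphism $\mu\cT\to\cB$ extends every
$h_n$. The only candidate is therefore their union $h\in\kk^{W\times\web\cB}$.

Let $R$ be the support of $h$, and set
\[\fH=\{\tr R\cdot b'\st b'\in\fin{\cB^\bot}\}^\bot.\]
Each row of $h$ is a row of some $h_n$, so it has finitary support. By
Lemma~\ref{lem:rel}(c), $h$ is a morphism $(W,\fA)\to\cB$ exactly when
$\fA\subseteq\fH$. Taking $\fA=\fH$, we obtain a morphism
$g\circ\cT h:(W,\Phi(\fH))\to\cB$. Its rows indexed by $W_{n+1}$ are those of
$g\circ\cT h_n$, so its matrix is $h$. Hence $\Phi(\fH)\subseteq\fH$, and the least
fixpoint of $\Phi$ is contained in $\fH$. So $h$ is a morphism $\mu\cT\to\cB$, and
$h=g\circ\cT h$.

Duality reverses the order of structures on $W$, so $\nu\cT=(\mu\cT^*)^\bot$. This
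gives the second claim.
\end{proof}

\begin{theorem}\label{thm:initial}
Let $\cT:\Fk^I\times\Fk\to\Fk$ be web-continuous. Each functor $\cT(\vec\cA,-)$
has an initial algebra and a final coalgebra, and these are web-continuous
functors of $\vec\cA$.
\end{theorem}
\begin{proof}
Existence is Lemma~\ref{lem:initial}. By duality, it suffices to consider initial
algebras. Initiality makes them a functor of $\vec\cA$, which sends $\vec f$ to the
unique morphism $h$ with $h=\cT(\vec f,h)$. On webs, this functor is given by
$M\vec A=\bigcup_nM_n\vec A$, where $M_0\vec A=\emptyset$ and
$M_{n+1}\vec A=T(\vec A,M_n\vec A)$. Monotonicity and (W3) follow by induction on
$n$.

For arbitrary matrices $\vec f$ from $\vec A$ to $\vec B$, consider the equation
$h=T(\vec f,h)$, with $h\in\kk^{M\vec A\times M\vec B}$. By (W2), it defines the
rows indexed by $M_{n+1}\vec A$ from those indexed by $M_n\vec A$. As above, each
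stage extends the previous one. So there is a unique solution, which we take as
$M\vec f$. Uniqueness gives (W1). It also gives (W2), because the restriction of
$M\vec f$ to $M\vec A'\times M\vec B'$ solves the equation for the restriction of
$\vec f$.
\end{proof}

Least and greatest fixpoints of positive formulas can thus be nested freely in
$\Fk$, over any field. The theorem also gives the functoriality of fixpoints
asked about by \citet[Section~4]{tv}, for all type blind transport functors with
a continuous web.

\section{Lazy trees of arbitrary arity}\label{sec:trees}

\subsection{Finitary sets of paths}

Fix arbitrary sets $I$ and $(J_i)_{i\in I}$, and spaces $(\cA_i)_{i\in I}$. As in
\citet[Section~6]{tv}, consider
\[\cT\cX=\bigoplus_{i\in I}\bigl(\one\oplus(\cA_i\with\cX^{\with J_i})\bigr),\]
where $\cX^{\with J}=\With_{j\in J}\cX$. This functor is web-continuous in $\cX$
and $\vec\cA$, and we set $\cL=\mu\cT$. An \emph{address} is a word
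$\pi=i_1j_1\cdots i_nj_n$ with $i_m\in I$ and $j_m\in J_{i_m}$; its length is $n$.
The web of $\cL$ consists of the \emph{paths} $\pi i$ and $\pi i\alpha$, where
$\alpha\in\web{\cA_i}$.

For a set $t$ of paths, let $t/\pi=\{\tau\st\pi\tau\in t\}$. Say that $t$ is
\emph{finitary at the root} if its paths have finitely many distinct first
letters, and $\{\alpha\st i\alpha\in t\}\in\fin{\cA_i}$ for all $i$. An
\emph{infinite branch} of $t$ is a sequence $i_1j_1i_2j_2\cdots$ such that
$t/i_1j_1\cdots i_nj_n\ne\emptyset$ for all $n$.

\begin{lemma}\label{lem:paths}
A set $t$ is finitary in $\nu\cT$ if and only if every $t/\pi$ is finitary at the
root. It is finitary in $\cL$ if and only if, in addition, it has no infinite
branch.
\end{lemma}
\begin{proof}
Let $\fG$ and $\fL$ be the two families described. Then $\fG$ is the dual of the
family consisting of the following sets: those which lie above one address $\pi$
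and have at most one path beginning with each $\pi i$; and the sets
$\{\pi i\alpha\st\alpha\in a'\}$ with $a'\in\fin{\cA_i^\bot}$. To obtain $\fL$, add
the sets $\{\tau_n\st n\in\nat\}$ where, for one infinite sequence
$i_1j_1i_2j_2\cdots$, each $\tau_n$ begins with $i_1j_1\cdots i_nj_n$. So $\fG$ and
$\fL$ are finiteness structures.

We have $t\in\Phi(\fA)$ exactly when $t$ is finitary at the root and $t/ij\in\fA$
for all $i$ and $j$. Hence $\fG$ and $\fL$ are fixpoints of $\Phi$, and every
fixpoint $\fA$ is contained in $\fG$. If $t\in\fG\setminus\fA$, then some $t/ij$
lies in $\fG\setminus\fA$, and in particular is nonempty. Repeating this yields an
infinite branch of $t$. So $\fL\subseteq\fA$.
\end{proof}

Suppose that $I$ and all the $J_i$ are finite. By K\H{o}nig's lemma, $t$ is then
finitary in $\cL$ exactly when its addresses have bounded length and, for each
$i$, its labels in $\cA_i$ form a finitary set. This is the structure given in
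\citet[Theorem~6.14]{tv}. That theorem is stated for all index sets, but it
fails for infinite arities.

\begin{counter}
Let $I=\{i\}$, $J_i=\nat$ and $\cA_i=\zero$. Let $\cX$ be the space of paths whose
finitary sets are those with addresses of bounded length. Choose paths $\tau_j$
with addresses of length $j$. The set $\{(j,\tau_j)\st j\in\nat\}$ is finitary in
$\cX^{\with\nat}$. Its image under the constructor contains all the paths
$ij\tau_j$, so it is not finitary in $\cX$. Thus the constructor is not a morphism
for this structure.
\end{counter}

\subsection{The iterator with coefficients}

For spaces $(\cY_i)_{i\in I}$, let $\mathsf{inj}_i$ be the morphism
$\cY_i\to\bigoplus_{l}(\one\oplus\cY_l)$ of $\Fk^!$ given by
$y\mapsto e_i+(i,y)$, where $e_i$ is the basis vector of the $i$-th copy of $\one$.
Taking $\cY_i=\cA_i\with\cL^{\with J_i}$ and currying gives the constructor
$\node_i$. For pattern matching, let
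\[\textstyle\kappa:\oc\bigoplus_i(\one\oplus\cY_i)\longrightarrow
\bigoplus_i\oc\cY_i\]
be the $0/1$ matrix with support $\{([i]+im,(i,m))\st i\in I,\ m\in\web{\oc\cY_i}\}$.
Here $[i]$ is the multiset containing only the point of the $i$-th copy of
$\one$, and $im$ is the copy of $m$ in the $i$-th summand. This is a morphism by
Lemma~\ref{lem:rel}(b). Substituting $\mathsf{inj}_i$ into $\kappa$ gives the
coproduct injection of $\oc\cY_i$.

Fix a space $\cB$, and put
\[\cC=\With_{i\in I}(\cA_i\Rightarrow\cB^{\with J_i}\Rightarrow\cB),\qquad
\cD=\cC\Rightarrow\cB.\]
The iterator is to be a morphism $\oc\cL\to\cD$. It uses its argument
nonlinearly, so it is not provided by initiality. Counter-example~\ref{cex:bang}
also prevents an appeal to continuity of $\oc$. We construct it by well-founded
recursion.

A \emph{subspace} of $\cL$ is a subset of its web, with the finitary sets
contained in it. Given subspaces $\cX_{ij}$ and morphisms
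$h_{ij}:\oc\cX_{ij}\to\cD$, let $\cY_i=\cA_i\with\With_j\cX_{ij}$. Then
$\bigoplus_i(\one\oplus\cY_i)$ is a subspace of $\cT\cL=\cL$. Let
$g_i:\oc\cY_i\to\cD$ be the morphism denoted by
\[(a,\vec y)\mapsto\lambda\vec f.\,f_i\,a\,
\langle h_{ij}\,y_j\,\vec f\,\rangle_{j\in J_i},\]
and let $\Psi(\vec h)=[g_i]_{i\in I}\circ\kappa$. We use two properties of $\Psi$.
\begin{enumerate}[(i)]
\item The row of $\Psi(\vec h)$ indexed by the empty multiset is zero. This holds
because it holds for $\kappa$.
\item Restricting the $h_{ij}$ to smaller subspaces restricts $\Psi(\vec h)$.
Indeed, restriction is precomposition with $\oc e$ for an inclusion $e$. This
commutes with the definition of $g_i$, by substitution, and with $\kappa$, by
inspection of its matrix.
\end{enumerate}
For $h:\oc\cL\to\cD$, we write $\Psi(h)$ for the value of $\Psi$ on the constant
family.

\begin{lemma}\label{lem:iter}
There is a unique morphism $h:\oc\cL\to\cD$ such that $h=\Psi(h)$.
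\end{lemma}
\begin{proof}
View each $t\in\fin\cL$ as a subspace. By Lemma~\ref{lem:paths}, the relation which
places each $t/ij$ below $t$, for nonempty $t$, is well-founded on $\fin\cL$. So we
can define morphisms $h_t:\oc t\to\cD$ by $h_\emptyset=0$ and
\begin{equation}\label{eq:iter}
h_t=\Psi\bigl((h_{t/ij})_{ij}\bigr)\res t^!,
\end{equation}
where $\res$ restricts rows. By (i), this equation holds for $t=\emptyset$ too.

If $t\subseteq u$ are finitary, then $h_u\res t^!=h_t$. This follows by
well-founded induction on $t$, from (i) when $t$ is empty and from (ii) otherwise.
The sets $t^!$ form a directed family which covers $\web{\oc\cL}$. So the $h_t$ are
the restrictions of one matrix $h$.

Every finitary subset of $\oc\cL\otimes\cD^\bot$ is contained in some $t^!\times d'$,
with $t\in\fin\cL$ and $d'\in\fin{\cD^\bot}$. The support of $h$ has finite
intersection with this set, because $h_t$ is a morphism. Hence $h$ is a morphism.
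By (ii) and \eqref{eq:iter}, $\Psi(h)$ agrees with $h$ on each $t^!$, so
$\Psi(h)=h$. Conversely, the restrictions of any fixpoint satisfy the recursion
which defines the $h_t$. This proves uniqueness.
\end{proof}

Let $\iter$ be this morphism. Substituting $\mathsf{inj}_i$ into the equation
$\iter=\Psi(\iter)$ gives its computation rule. Together with
Theorem~\ref{thm:initial} and Lemma~\ref{lem:paths}, this proves our last result.

\begin{theorem}\label{thm:trees}
Let $\kk$ be the Boolean semiring or any field, and let $I$ and $(J_i)_{i\in I}$ be
arbitrary sets. The space $\cL$ of paths described in Lemma~\ref{lem:paths} is the
initial $\cT$-algebra in $\Fk$, and is functorial in $\vec\cA$. For every $\cB$,
there are finitary power series
\begin{itemize}
\item $\node_i:\cA_i\Rightarrow\cL^{\with J_i}\Rightarrow\cL$, for $i\in I$,
\item $\iter:\cL\Rightarrow
\With_{i\in I}(\cA_i\Rightarrow\cB^{\with J_i}\Rightarrow\cB)\Rightarrow\cB$,
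\end{itemize}
with coefficients in $\kk$, such that
\[\iter\,(\node_i\,a\,\vec y)\,\vec f=
f_i\,a\,\langle\iter\,y_j\,\vec f\,\rangle_{j\in J_i}.\]
\end{theorem}

With one nullary and one unary constructor, this interprets the iterator of
G\"odel's system $T$ by power series over any field. Adding a constructor of arity
$\nat$ gives the type of Brouwer's ordinal trees, with transfinite iteration at
all types.

\end{document}
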